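\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}

\newcommand{\cqd}{{\hfill $\rule{2mm}{2mm}$}\medskip}
\newcommand{\Dem}{\noindent{\sc Proof:\ \ }}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{\bf Moduli of plane branches and Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
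\maketitle

\begin{abstract}
We describe Zariski's moduli space of plane branches with semigroup $\langle n,m\rangle$ by means of the Hilbert scheme of an explicit fat point. The cofactors of the foliations that leave a branch invariant form an ideal of colength $d=\mu-\tau$, and we prove that the local moduli space of the branch is the germ of that Hilbert scheme at this ideal. For $\langle n,n+1\rangle$ we deduce the irreducible components of all the Tjurina strata. For every $d$, we classify the plane branches with $\mu-\tau=d$ and multiplicity at least $2d+2$ by a linear representation of symmetries of a dicritical foliation. As a consequence, their moduli space is not a scheme when $d$ is composite.
\end{abstract}

\noindent 2020 AMS Classification: 14H20, 14C05, 32S10, 32S65

\section{Introduction}

Our purpose is to determine the geometry of the moduli space of plane branches with one Puiseux pair at all of its points, special as well as generic.

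Zariski \cite{Zariski} asked for a description of the space of analytic types in an equisingularity class. His examples convinced him that the whole space is very complicated, and he concentrated on the generic component, whose dimension he computed for $\langle n,m\rangle$ with $m\equiv 1 \bmod n$. This dimension is now known for one Puiseux pair (\cite{Delorme}, \cite{BGM}) and in general (\cite{Genzmer}). Hefez and Hernandes \cite{HH} found normal forms for the branches with a given set $\Lambda$ of differential values. For one Puiseux pair, the sets $\Lambda$ that occur are characterized in \cite{AAM}. In that case Cano, Corral and Senovilla-Sanz \cite{CCS}, and Corral, Hernandes and Rodrigues Hernandes \cite{CHH}, compute $\Lambda$ with dicritical foliations. The second paper, which is our starting point, builds these foliations from the form $\omega_{01}=nx\,dy-my\,dx$. Foliations are also the main tool in \cite{FR}.

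Normal forms list the points of the moduli space, one set $\Lambda$ at a time, but they do not tell how the pieces fit together. This question is natural once the Tjurina number $\tau$ is fixed, because the analytic classes then have constant dimension. Laudal, Martin and Pfister (\cite{LMP}, \cite{LP}) studied these {\it Tjurina strata} through the kernel of the Kodaira--Spencer map, and obtained a geometric quotient for the open stratum. Greuel, Hertling and Pfister \cite{GHP} obtained geometric quotients for a finer stratification. The special Tjurina strata have been described in examples (see \cite{MP}), and by Bayer and Hefez \cite{BH} when $\tau$ differs from the Milnor number $\mu$ by one or two.

Our approach uses the ideal of cofactors of the foliations that have the branch as a separatrix. The main observation is that a dual generator of this ideal, in the sense of Macaulay, provides global coordinates on the equisingular family. Both ingredients have precedents: the duality of the Milnor algebra is used in \cite{LP} and \cite{GHP}, and the values of the ideal of cofactors are compared with $\Lambda$ in \cite{AH}.

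Let $2\le n<m$ be coprime and put
$$N=nm-2n-2m,\qquad R=\frac{\C\{x,y\}}{\langle x^iy^j;\ ni+mj\ge N\rangle}.$$

In Section 3 we prove the main result, Theorem \ref{main}. The stratum $\mu-\tau=d$ maps smoothly onto the locus of complete intersections in the Hilbert scheme $\Hilb^d(R)$, and {\it the local moduli space of any branch with semigroup $\langle n,m\rangle$ is isomorphic to the germ of $\Hilb^d(R)$ at its ideal of cofactors}. The set $\Lambda$ corresponds to the staircase of this ideal (Proposition \ref{values}). We then treat Zariski's case $\langle n,n+1\rangle$. Every Tjurina stratum turns out to be equidimensional, and we list its irreducible components (Theorem \ref{components}). Zariski's dimension formula is the case of the open stratum.

In Section 4 we pass from the local to the global structure. For every $d$, Corollary \ref{classif} classifies all plane branches with $\mu-\tau=d$ and multiplicity at least $2d+2$. Their analytic classes are the orbits of an explicit linear action of the automorphisms that preserve the leaves of $\omega_{01}=0$. It is pointed out in \cite{GHP} that fixing $\tau$ may leave a non-separated quotient. We show that in this range the moduli space fails to be a scheme for every composite $d$. For $d=4$ there is even a two-parameter family of analytic types on which all algebraic invariants are constant (Theorem \ref{nonscheme}). Three technical lemmas are postponed to Section 5.

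We do not describe the local moduli spaces for two or more Puiseux pairs, and we do not know whether Theorem \ref{nonscheme} holds for prime $d\ge5$.

\section{Notations}

Let $\cO=\C\{x,y\}$, with maximal ideal $\mm$. For a plane branch $\cC=\{f=0\}$ we write $J_f=\langle f_x,f_y\rangle$, $\mu=\dim\cO/J_f$ and $\tau=\dim\cO/\langle f,J_f\rangle$. A holomorphic $1$-form $\omega$ leaves $\cC$ invariant if $\omega\wedge df=Gf\,dx\wedge dy$ for some $G\in\cO$, called its cofactor. The cofactors form the ideal
$$I_f=(J_f:f),\qquad\mbox{and}\qquad \dim\cO/I_f=\mu-\tau .$$

Let $\nu$ be the valuation of $\cC$ and $\Gamma$ its semigroup. The value of a $1$-form is one plus the order of its pull-back to the normalization, and $\Lambda$ is the set of the finite values of $1$-forms. The finite values of the Jacobian ideal are (see \cite[Section 4]{CHH} or \cite{Pol})
\begin{equation}\label{jac}
\nu(J_f)=\mu-1+\Lambda .
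\end{equation}

The base of a miniversal deformation of $\cC$ contains the equisingular stratum, which is smooth. It also contains the flattening stratum of the relative Tjurina algebra, that is, the $\tau$-constant stratum with its natural and possibly non-reduced structure. We call their intersection the {\bf local moduli space} of $\cC$.

Let $\ell:\cO\to\C$ be a linear form that vanishes on a power of $\mm$. We put $\Ann\ell=\{G;\ \ell(G\cO)=0\}$ and call $\dim\cO/\Ann\ell$ the {\bf rank} of $\ell$. It is the rank of the bilinear form $\ell(GH)$. The ideals $\Ann\ell$, with $\ell\ne0$, are the $\mm$-primary ideals with Gorenstein quotient. In two variables these are the complete intersections $\langle P,Q\rangle$ (see \cite[Chapter 21]{Eisenbud}). By local duality, $\langle P,Q\rangle$ is the annihilator of the Grothendieck residue with denominators $P,Q$ (see \cite[Chapter 5]{GH}).

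Fix coprime integers $2\le n<m$ and give $x,y$ the weights $w(x)=n$, $w(y)=m$. The weight of a series is the least weight of its terms, and $\cO_e$ is the ideal of series of weight at least $e$. Thus $R=\cO/\cO_N$. We set
$$f_0=y^n-x^m,\quad J_0=\langle x^{m-1},y^{n-1}\rangle,\quad \sigma=x^{m-2}y^{n-2},\quad E=nx\partial_x+my\partial_y .$$
The monomials outside $J_0$ are the divisors of $\sigma$. They have distinct weights, and $w(\sigma)=nm+N$. For a monomial $\psi$ we write
$$\kappa(\psi)=N-w(\psi),$$
and $\cM$ is the set of monomials with $\kappa(\psi)>0$. It is a basis of $R$. The divisors of $\sigma$ of weight at least $nm$ are the monomials $\sigma/\psi$ with $\psi\in\cM$, and $w(\sigma/\psi)=nm+\kappa(\psi)$.

Every branch with semigroup $\langle n,m\rangle$ is analytically equivalent to a member $\cC_t$ of the family
\begin{equation}\label{family}
f_t=f_0+h_t,\qquad h_t=\sum_{\psi\in\cM}t_\psi\,\frac{\sigma}{\psi},\qquad t\in B:=\C^{\cM},
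\end{equation}
and the moduli space is the quotient of $B$ by analytic equivalence (see \cite[Chapter VI]{Zariski}). We assume $N>0$, since otherwise there is only one analytic type. We abbreviate $J_t=J_{f_t}$ and $I_t=I_{f_t}$.

The initial forms of the partial derivatives of $f_t$ are a regular sequence generating $J_0$. Hence
$$\cA=\C[t][[x,y]]/\langle\partial_xf_t,\partial_yf_t\rangle$$
is a free $\C[t]$-module, with the divisors of $\sigma$ as a basis. The {\bf Tjurina stratum} $B_d$ is the locally closed subscheme of $B$ where multiplication by $f_t$ on $\cA$ has rank $d$. It is defined by the vanishing of the minors of size $d+1$ and the non-vanishing of some minor of size $d$. Its points are the branches with $\mu-\tau=d$. We always take $d\ge1$.

\section{Cofactors and Hilbert schemes}

Let $\rho_t(G)$ be the coefficient of $\sigma$ when $G$ is written in the above basis of $\cA$. We attach to $\cC_t$ the linear form
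$$\ell_t(G)=-nm\,\rho_t(f_t\,G).$$
Let $V$ be the dual space of $R$, regarded as the space of linear forms on $\cO$ that vanish on $\cO_N$. We grade $\C[t]$ by $\deg t_\psi=\kappa(\psi)$.

\begin{proposition}\label{coordinates}
We have $\ell_t\in V$ and $\Ann\ell_t=I_t$. For $\psi\in\cM$, the polynomial $\ell_t(\psi)$ is homogeneous of degree $\kappa(\psi)$, and
\begin{equation}\label{triangular}
\ell_t(\psi)=\kappa(\psi)\,t_\psi+\big(\mbox{a polynomial in the } t_\phi \mbox{ with } \kappa(\phi)<\kappa(\psi)\big).
\end{equation}
In particular, $t\mapsto\ell_t$ is an isomorphism of algebraic varieties $B\to V$.
\end{proposition}
\Dem A monomial is reduced to the basis by the relations $mx^{m-1}=\partial_xh_t$ and $ny^{n-1}=-\partial_yh_t$. Each use of them raises the weight in $x,y$ and the degree in $t$ by the same positive amount. So for any monomial $\phi$ the polynomial $\rho_t(\phi)$ is homogeneous of degree $w(\sigma)-w(\phi)$, and it vanishes if $w(\phi)>w(\sigma)$.

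It follows that the matrix $\big(\rho_t(\psi\,\sigma/\phi)\big)$, indexed by the divisors $\psi,\phi$ of $\sigma$ ordered by weight, is triangular with ones on the diagonal. Therefore $\rho_t(GH)$ is a perfect pairing on $\cA$. Hence $\ell_t(G\cO)=0$ if and only if $f_tG\in J_t$, that is, $\Ann\ell_t=I_t$.

Since $E(f_t)-nm f_t=\sum_\phi\kappa(\phi)t_\phi\,\sigma/\phi$ and $E(f_t)\in J_t$, we get
$$\ell_t(\psi)=\sum_{\phi\in\cM}\kappa(\phi)\,t_\phi\,\rho_t(\psi\,\sigma/\phi)$$
for every monomial $\psi$. The last factor has degree $\kappa(\psi)-\kappa(\phi)$. Thus the sum vanishes if $\kappa(\psi)\le0$, and it has the form (\ref{triangular}) if $\psi\in\cM$. A triangular polynomial map with nonzero constant diagonal has a polynomial inverse.
\cqd

\begin{example}
For $\langle5,11\rangle$ we have $N=23$ and $\cM=\{1,x,x^2,y,x^3,xy,x^4,x^2y,y^2\}$. Write $f_t=y^5-x^{11}+t_1x^9y+t_2x^7y^2+t_3x^5y^3+\cdots$. Then
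$$\ell_t(y^2)=t_1,\qquad \ell_t(x^2y)=2t_2+\tfrac{9}{11}t_1^2,\qquad \ell_t(x^4)=3t_3+\tfrac{25}{11}t_1t_2+\tfrac{81}{121}t_1^3 .$$
The rank of $\ell_t$ takes its maximal value $6$ exactly when
$$\ell_t(x^2y)^2-\ell_t(x^4)\ell_t(y^2)=4t_2^2+t_1^2t_2-3t_1t_3\ne0 .$$
\end{example}

Let $\Hilb^d(R)$ be the Hilbert scheme of ideals of colength $d$ in $R$. We regard its points as ideals of $\cO$ that contain $\cO_N$, and we denote by $H_d$ the open subscheme of complete intersections.

\begin{theorem}\label{main}
Let $2\le n<m$ be coprime and $d\ge1$.
\begin{enumerate}
\item[i)] The map $t\mapsto I_t$ is a smooth surjective morphism $\pi:B_d\to H_d$, with fibers isomorphic to $\C^*\times\C^{d-1}$. In particular, it induces a bijection between the irreducible components of $B_d$ and those of $H_d$.
\item[ii)] For every $t\in B_d$, the local moduli space of $\cC_t$ is isomorphic to $(\Hilb^d(R),I_t)$ as a germ of complex space, nilpotent elements included.
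\end{enumerate}
\end{theorem}
\Dem The perfect pairing $\rho_t$ identifies multiplication by $-nmf_t$ on $\cA$ with the bilinear form $\ell_t(GH)$. As $J_t\subset\cO_N$, this form is pulled back by the surjection of free modules $\cA\to R\otimes\C[t]$. Its ideals of minors are therefore those of the matrix $(\ell_t(\phi\psi))_{\phi,\psi\in\cM}$. By Proposition \ref{coordinates}, $B_d$ is isomorphic as a scheme to the determinantal locus $V_d\subset V$ where $(\ell(\phi\psi))$ has rank $d$.

Let $S$ be a $\C$-algebra. An $S$-point of $V_d$ is a linear form $\ell:R\otimes S\to S$ such that the induced map from $R\otimes S$ to its dual has as image a locally free direct summand of rank $d$. The kernel of this map is an ideal $I$. The quotient $Z=(R\otimes S)/I$ is locally free of rank $d$, and $\ell$ defines a perfect pairing on $Z$. Conversely, such an ideal $I$ and such a form on $Z$ give an $S$-point of $V_d$.

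Consequently $V_d$ is an open subscheme of the total space of the dual of the tautological bundle on $\Hilb^d(R)$, and its projection is smooth. The fiber over $I$ is empty unless $\cO/I$ is Gorenstein. In that case it consists of the forms that do not vanish on the one-dimensional socle. This proves i).

Fix $t\in B_d$. The Kodaira--Spencer map sends $v\in T_tB=\C^{\cM}$ to the class of $h_v$ in $\cO/\langle f_t,J_t\rangle$. The monomials $\sigma/\psi$ form a basis of $(\cO_{nm}+J_t)/J_t$, and this space contains the $d$-dimensional space $\langle f_t,J_t\rangle/J_t$. So the kernel $K$ of the Kodaira--Spencer map has dimension $d$. Its image is the image of $\cO_{nm}$, which is the tangent space of the equisingular stratum of a semi-quasihomogeneous curve (see \cite[Chapter II, Section 2]{GLS}).

Let $L\subset B$ be an affine subspace through $t$ complementary to $K$. The family over $(L,t)$ is equisingular, and by the preceding paragraph it identifies $(L,t)$ with the equisingular stratum of $\cC_t$. The local moduli space is then the scheme-theoretic intersection $(L\cap B_d,t)$.

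The tangent space at $t$ of the fiber of $\pi$ also has dimension $d$, so we can choose $L$ complementary to it as well. Then $L\cap B_d$ is cut out in $B_d$ by $d$ functions that restrict to coordinates on this fiber. Since $\pi$ is smooth of relative dimension $d$, its restriction to $L\cap B_d$ is \'etale at $t$.
\cqd

\begin{example}
If $\mu-\tau=1$, the local moduli space is $\Hilb^1(R)={\rm Spec}\,R$. The algebra $R$ is a quotient of the Milnor algebra of $f_0$. This may be compared with the isomorphisms between modular algebras and Milnor algebras that Martin and S\"u\ss\ \cite{MS} found for unimodal singularities.
\end{example}

We next locate $\Lambda$ in this description. For an ideal $I\supset\cO_N$ of colength $d$, let the {\bf staircase} $\Delta(I)\subset\cM$ be the set of the $d$ monomials that are not the term of least weight of any element of $I$. The following statement is a form, for one Puiseux pair, of the duality in \cite{Pol} and \cite{AH}.

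\begin{proposition}\label{values}
The differential values of $\cC_t$ satisfy
$$\Lambda\setminus\Gamma=\{nm-n-m-w(\psi);\ \psi\in\Delta(I_t)\}.$$
Hence the loci of constant $\Lambda$ in $B_d$ are the inverse images of the loci of constant staircase in $H_d$, and the two partitions have the same incidence relations.
\end{proposition}
\Dem Write a nonzero $G\in\langle f_t,J_t\rangle/J_t$ in the basis $\sigma/\psi$, $\psi\in\cM$, and let $\sigma/\psi$ be its monomial of least weight. If $\psi$ were the term of least weight of some $H\in I_t$, we would have $\rho_t(GH)\ne0$, although $GH\in J_t$. So $\psi\in\Delta(I_t)$. By counting dimensions, the initial ideal of $\langle f_t,J_t\rangle$ is spanned by $J_0$ and the monomials $\sigma/\psi$ with $\psi\in\Delta(I_t)$.

A series of finite value can be modified by a multiple of $f_t$ until its initial form is not divisible by $f_0$, and then its value equals its weight. Thus $\nu(J_t)$ is the set of weights of the monomials in that initial ideal. Since $\mu-1=nm-n-m$, the monomials of $J_0$ contribute $\mu-1+(\Gamma\setminus\{0\})$. The monomial $\sigma/\psi$ contributes $\mu-1+(\mu-1-w(\psi))$, and $\mu-1-w(\psi)\notin\Gamma$ because $\mu-1\notin\Gamma$. The formula follows from (\ref{jac}). The last assertion holds because $\pi$ is open and surjective.
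\cqd

Let $a=(a_1\ge\dots\ge a_k)$ be a partition of $d$ with $a_k\ge k$. We denote by $U_a$ the set of ideals $\langle P,Q\rangle$ such that
\begin{equation}\label{Ua}
P=\prod_{i=1}^k\big(y-xu_i(x)\big),\qquad \ord_xQ(x,xu_i(x))=a_i\quad(1\le i\le k),
\end{equation}
where the $u_i\in\C\{x\}$ take distinct values at $0$. In other words, $P$ has an ordinary $k$-fold point and $Q$ meets its branches with multiplicities $a_1,\dots,a_k$.

\begin{theorem}\label{components}
Consider the semigroup $\langle n,n+1\rangle$ with $n\ge4$. The stratum $B_d$ is nonempty if and only if $d\le(n-2)^2/4$. In this case, let $k$ be the least positive integer such that $d\le k(n-2-k)$. The irreducible components of $B_d$ are the closures of the sets $\pi^{-1}(U_a)$ with
$$n-2-k\ge a_1\ge\dots\ge a_k\ge k,\qquad a_1+\dots+a_k=d .$$
They are distinct, and their number is the coefficient of $q^{d-k^2}$ in the Gaussian binomial coefficient $\binom{n-2-k}{k}_q$. The stratum has pure dimension $2d-k$, and each of its local moduli spaces has pure dimension $d-k$.
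\end{theorem}
\Dem Here $N=n^2-3n-2$ lies strictly between $(n-4)(n+1)$ and $(n-3)n$, so $\cO_N=\mm^{n-3}$. Call a partition $a$ of $d$ with $j$ parts {\it admissible} if $j\le a_i\le n-2-j$ for all $i$. By Lemma \ref{strata}, $H_d$ is the union of the closures of the sets $U_a$ with $a$ admissible. These sets are disjoint, locally closed and irreducible, and $\dim U_a=d-j$.

An admissible partition with $j$ parts exists if and only if $j^2\le d\le j(n-2-j)$, which forces $d\le(n-2)^2/4$. Conversely, under this bound $k$ exists and $k\le(n-2)/2$. Its minimality gives $d>(k-1)(n-1-k)\ge k^2-1$. So $k$ is the least number of parts of an admissible partition.

Let $a$ be admissible with $j>k$ parts. Then $k\le j-1<(n-2)/2$, whence $d\le(j-1)(n-1-j)$. We also have $\sum_{i<j}(a_i+1)=d-a_j+j-1<d$. We can therefore choose integers $b_1,\dots,b_{j-1}$ with
$$a_i<b_i\le n-1-j,\qquad b_1+\dots+b_{j-1}=d .$$
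After reordering they form an admissible partition $b$, and $U_a\subset\overline{U_b}$ by Lemma \ref{degeneration}. By induction, the components of $H_d$ are the closures of the $U_a$ with exactly $k$ parts. Subtracting $k$ from each part gives the partitions of $d-k^2$ in a $k\times(n-2-2k)$ box, which are counted by the stated coefficient. We conclude by Theorem \ref{main}.
\cqd

For the largest value of $d$ we get $d-k=\lfloor(n-3)^2/4\rfloor$, which is Zariski's dimension of the generic component.

\begin{example}
For $\langle8,9\rangle$ and $d=6$ there are two components, both of dimension $10$. They are given by $a=(4,2)$ and $a=(3,3)$, and the corresponding Hilbert functions are $(1,2,1,1,1)$ and $(1,2,2,1)$. The components meet. Indeed, let $\ell_\varepsilon$ take the value $\varepsilon$ on $x^4$, the value $1$ on $x^2y$, and $0$ on the other monomials. It has rank $6$ for every $\varepsilon$. Its annihilator has the first Hilbert function for $\varepsilon\ne0$ and the second for $\varepsilon=0$.
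\end{example}

\section{Analytic equivalence and the dicritical foliation $\omega_{01}=0$}

For $\ell\in V$, let $\cC_\ell$ be the member $\cC_t$ of (\ref{family}) with $\ell_t=\ell$. The fibers of $\pi$ have the same dimension as the analytic classes, but in general they are different sets. We now determine the classes.

The foliation defined by $\omega_{01}=nx\,dy-my\,dx$ is dicritical, with first integral $y^n/x^m$. For each unit $p\in\cO$, the automorphism
$$\Phi_p(x,y)=(p^nx,\,p^my)$$
preserves all its leaves. We write $G^{(p)}=p^{-nm}\,G\circ\Phi_p$. The operators $G\mapsto G^{(p)}$ form a group, because $\Phi_p\circ\Phi_q=\Phi_{q\cdot(p\circ\Phi_q)}$ and $\Phi_p^{-1}=\Phi_{1/(p\circ\Phi_p^{-1})}$. They fix $f_0$ and preserve each ideal $\cO_e$.

\begin{theorem}\label{equivalence}
Let $\ell,\ell'\in V$ vanish on all monomials of weight at least $N/2$. Then $\cC_\ell$ has the equation
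\begin{equation}\label{normal}
y^n-x^m+\sum_{x^iy^j\in\cM}\frac{\ell(x^iy^j)}{N-ni-mj}\;x^{m-2-i}y^{n-2-j}=0 .
\end{equation}
The branches $\cC_\ell$ and $\cC_{\ell'}$ are analytically equivalent if and only if there is a unit $p\in\cO$ such that
\begin{equation}\label{action}
\ell'(\psi)=\ell\big(p^{\kappa(\psi)}\psi\big)\qquad\mbox{for every monomial }\psi .
\end{equation}
\end{theorem}
\Dem Let $\lambda$ be the least integer greater than $N/2$. By (\ref{triangular}), the hypothesis on $\ell=\ell_t$ means that $t_\psi=0$ whenever $\kappa(\psi)<\lambda$. A product of two of the remaining variables has degree greater than $N$. Hence $\ell(\psi)=\kappa(\psi)t_\psi$, which gives (\ref{normal}).

For $h\in\cO_{nm+\lambda}$, let $\ell^h(G)$ be the coefficient of $\sigma$ in the series $G\cdot(E(h)-nmh)$. The form $\ell^h$ satisfies the hypothesis of the theorem and depends only on $h$ modulo $J_0$. It equals $\ell_t$ when $h=h_t$. By Lemma \ref{reduction}, the branch $f_0+h=0$ is equivalent to $\cC_{\ell^h}$.

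We compute how $\ell^h$ changes when $h$ is replaced by $h^{(p)}$. Put $H=h/x^m$ and $\Psi=Gx^2y^{2-n}$. Since $dH\wedge\omega_{01}=E(H)\,dx\wedge dy$, we have
$$\ell^h(G)=\frac{1}{(2\pi i)^2}\int\Psi\;dH\wedge\frac{\omega_{01}}{xy},$$
where the integral is over a small torus $|x|=|y|=\varepsilon$. The map $\Phi_p$ preserves the form $\omega_{01}/xy=d\log(y^n/x^m)$. It also preserves the homology class of the torus in the complement of the axes. Moreover $H\circ\Phi_p=h^{(p)}/x^m$ and $\Psi\circ\Phi_p=p^{-N}(G\circ\Phi_p)\,x^2y^{2-n}$. Taking a monomial for $G$, we obtain
\begin{equation}\label{covariance}
\ell^h(\psi)=\ell^{h^{(p)}}\big(p^{-\kappa(\psi)}\psi\big).
\end{equation}
The equations $f_0+h$ and $f_0+h^{(p)}$ define equivalent branches, and $h\mapsto h^{(p)}$ is a bijection of $\cO_{nm+\lambda}$. So (\ref{covariance}), applied to $1/p$, shows that (\ref{action}) implies equivalence.

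Conversely, let $f_0+h$ and $f_0+h'$ be the equations (\ref{normal}) for $\ell$ and $\ell'$, and suppose that
\begin{equation}\label{contact}
f_0+h=U\cdot(f_0+h')\circ\Phi
\end{equation}
for a unit $U$ and an automorphism $\Phi$. By (\ref{covariance}), it suffices to find $p$ with $h\equiv h'^{(p)}$ modulo $J_0$. We may therefore replace $h'$ by $h'^{(p)}$ repeatedly, changing $(U,\Phi)$ accordingly.

The series $y\circ\Phi$ has value $m$ on $\cC_\ell$, so it has no term $x^i$ with $ni<m$. Hence the initial part of $\Phi$ for the weights is $(\alpha x,\beta y)$, and $U(0)\alpha^m=U(0)\beta^n=1$. As $n$ and $m$ are coprime, $(\alpha,\beta)=(c^n,c^m)$ and $U(0)=c^{-nm}$ for some $c\in\C^*$. After replacing $h'$ by $h'^{(c)}$, we have for some $e\ge1$
$$U-1\in\cO_e,\qquad x\circ\Phi-x\in\cO_{n+e},\qquad y\circ\Phi-y\in\cO_{m+e}.$$

Suppose that $e<\lambda$. Let $U_e,X,Y$ be the parts of these three series of weights $e$, $n+e$, $m+e$, and put $\xi=X\partial_x+Y\partial_y$. The terms of weight $nm+e$ in (\ref{contact}) give $U_ef_0+\xi(f_0)=0$. The field $\xi+U_eE/nm$ kills $f_0$, so it is a multiple of the Hamiltonian field of $f_0$. The latter has weight $nm-n-m>e$, and hence $\xi=-U_eE/nm$. This says that $(U,\Phi)$ has the same terms of relative weight at most $e$ as $(p^{-nm},\Phi_p)$, where $p=1-U_e/nm$. Replacing $h'$ by $h'^{(p)}$ increases $e$.

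We may thus assume that $e\ge\lambda$. Now (\ref{contact}) gives $h-h'\in J_0+\cO_{nm+2\lambda}$. This ideal is $J_0$, because $nm+2\lambda>w(\sigma)$.
\cqd

In the next statement no assumption is made on the number of Puiseux pairs.

\begin{corollary}\label{classif}
Let $d\ge1$ and $n\ge2d+2$. Up to analytic equivalence, the plane branches of multiplicity $n$ with $\mu-\tau=d$ are exactly the curves (\ref{normal}), where $m>n$ is prime to $n$ and $\ell$ is any linear form of rank $d$ on $\cO$. Two of them are equivalent if and only if they have the same $m$ and satisfy (\ref{action}).

For each $m$, the stratum $B_d$ is irreducible of dimension $2d-1$. The reduced local moduli spaces are the germs, at complete intersections, of the reduced Hilbert scheme of ideals of colength $d$ in $\cO$.
\end{corollary}
\Dem Suppose that the branch has $g\ge2$ Puiseux pairs and semigroup $\langle v_0,\dots,v_g\rangle$, with $v_0=n$. Abreu and Hernandes \cite{AH} proved that
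$$\mu-\tau\ge\frac{3n_g-2}{4}\,\mu_{g-1}.$$
Here $n_g=\gcd(v_0,\dots,v_{g-1})\ge2$, and $\mu_{g-1}$ is the Milnor number of the semiroot with semigroup $\langle v_0/n_g,\dots,v_{g-1}/n_g\rangle$. This semiroot is a singular branch of multiplicity $n/n_g$, so $\mu_{g-1}\ge n/n_g$. It follows that $d\ge n/2$, contrary to the hypothesis. Hence $g=1$.

A form of rank $d$ vanishes on $\mm^d$. A monomial of degree less than $d$ has weight at most $(d-1)m$, and
$$N-2(d-1)m=(n-2d)m-2n>0 .$$
So every form of rank $d$ belongs to $V$ and satisfies the hypothesis of Theorem \ref{equivalence}. This gives the classification. For the same reason, every ideal of colength $d$ contains $\cO_N$. These ideals form an irreducible variety of dimension $d-1$ by Brian\c con's theorem \cite{Briancon}, and Theorem \ref{main} gives the remaining assertions.
\cqd

\begin{remark}\label{constant}
In the situation of Corollary \ref{classif}, suppose that $d\ge2$. Then changing only the value $\ell(1)$ alters neither the analytic class nor the rank. Indeed, let $q\in\mm$ represent a generator of the socle of $\cO/\Ann\ell$, so that $\ell(q)\ne0$. In (\ref{action}), the unit $p=1+cq$ adds $cN\ell(q)$ to $\ell(1)$ and fixes the values on the other monomials.

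For each $m$ we thus find one class if $d=1$, and a weighted projective line with coordinates $(\ell(x):\ell(y))$ if $d=2$. These are the two values of $d$ considered in \cite{BH}.
\end{remark}

\subsection{Branches that algebraic invariants do not separate}

In this subsection $d=ab$ with $2\le a\le b$, and $n\ge2d+2$. We identify the points of $B_d$ with the forms of rank $d$. An {\bf algebraic invariant} is a morphism from the reduced stratum $B_d$ to a $\C$-scheme, not necessarily separated, that takes equivalent branches to the same point.

Fix $r\in\C^*$, and let $\gamma(u)=\sum_{i\ge1}\gamma_i(u-r)^i$ be a holomorphic germ with $\gamma_1\ne0$. For $\varepsilon\in\C$ we define
\begin{equation}\label{leps}
\ell_{\varepsilon,\gamma}(x^iy^j)=\varepsilon^{e-1}\Res_{u=r}\frac{\gamma(u)^e\,u^j\,du}{(u-r)^{a+1}}\qquad\mbox{if } i+j=a-1+e(b-1),\ e\ge1,
\end{equation}
and $\ell_{\varepsilon,\gamma}=0$ on the other monomials. The residue vanishes for $e>a$, so this family is polynomial in $\varepsilon$.

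Put $\theta=(N-n(a-1))/(m-n)$ and consider, near $r$, the form $\Omega=u^\theta du/(u-r)^{a+1}$. In a suitable coordinate $z$ it becomes $(z^{-a-1}+cz^{-1})dz$. Hence there is a germ of automorphism $\varphi$ of $(\C,r)$ that preserves $\Omega$ and whose derivative at $r$ is $\zeta=e^{2\pi i/a}$. We define $\widetilde\gamma$ by
\begin{equation}\label{tilde}
\widetilde\gamma(\varphi(u))=\gamma(u)\left(\frac{\varphi(u)}{u}\right)^{n(b-1)/(m-n)} .
\end{equation}
The powers of $\varphi(u)/u$ are taken to be $1$ at $u=r$.

\begin{lemma}\label{twofamilies}
The form $\ell_{\varepsilon,\gamma}$ has rank $d$ for every $\varepsilon$. For $\varepsilon\ne0$, the forms $\ell_{\varepsilon,\gamma}$ and $\ell_{\varepsilon,\widetilde\gamma}$ define equivalent branches.
\end{lemma}
\Dem Let $\varepsilon\ne0$. The equations $x^{b-1}=\varepsilon\gamma(u)$ and $y=xu$ define a smooth arc with parameter $x$. On it, the form
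$$\eta=\frac{du}{\varepsilon(b-1)\,x^{a-1}(u-r)^{a+1}}$$
has a pole of order $(a-1)+(a+1)(b-1)-(b-2)=ab$. So $\ell(G)=\Res_{x=0}G\eta$ has rank $d$.

Since $u$ is a function of $x^{b-1}$, the number $\ell(x^iy^j)$ vanishes unless $i+j=a-1+e(b-1)$ with $e\in\mathbb{Z}$. In that case it is given by the expression in (\ref{leps}). This expression is zero for $e=0$, because then $j<a$. A negative $e$ can occur only for $i=j=0$. Hence $\ell$ and $\ell_{\varepsilon,\gamma}$ differ at most at the monomial $1$. By Remark \ref{constant}, they have the same rank and define equivalent branches.

The function $p=(u/\varphi(u))^{1/(m-n)}$ on the arc is a unit of $\C\{x\}\subset\cO$. For $i+j=a-1+e(b-1)$ we have $\kappa(x^iy^j)=(m-n)(\theta-j)-ne(b-1)$. By (\ref{tilde}) and the equality $\varphi^*\Omega=\Omega$,
$$\ell\big(p^{\kappa(x^iy^j)}x^iy^j\big)=\varepsilon^{e-1}\Res_{u=r}\frac{\widetilde\gamma(\varphi)^e\,\varphi^{j-\theta}\,u^\theta du}{(u-r)^{a+1}}=\varepsilon^{e-1}\Res_{u=r}\frac{\widetilde\gamma(\varphi)^e\,\varphi^j\,d\varphi}{(\varphi-r)^{a+1}} .$$
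In the other degrees the left side vanishes, because $p$ is a function of $u$. Thus (\ref{action}) takes $\ell$ to $\ell_{\varepsilon,\widetilde\gamma}$, up to the value at $1$.

Finally let $\varepsilon=0$. The form $\ell_{0,\gamma}$ vanishes outside degree $a+b-2$. In that degree, its value on $x^i(y-rx)^l$ is $\gamma_{a-l}$ if $l<a$, and $0$ otherwise. Pair the elements $x^i(y-rx)^l$, for $i<b$ and $l<a$, with the elements $x^{b-1-i}(y-rx)^{a-1-l}$. The resulting matrix is triangular, with $\gamma_1$ on the diagonal. So the rank is at least $ab$, and it is at most $ab$ by semicontinuity.
\cqd

\begin{theorem}\label{nonscheme}
Let $d$ be composite, $n\ge2d+2$, and $m>n$ prime to $n$.
\begin{enumerate}
\item[i)] No algebraic invariant separates the analytic classes in $B_d$. In particular, the branches with semigroup $\langle n,m\rangle$ and $\mu-\tau=d$ have no coarse moduli scheme, even a non-separated one.
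\item[ii)] If $d=4$, every algebraic invariant is constant on the set of branches
$$y^n-x^m+x^{m-4}y^{n-4}\left(\frac{\alpha_0\,y^2}{N-2n}+\frac{\alpha_1\,xy}{N-n-m}+\frac{\alpha_2\,x^2}{N-2m}\right)=0$$
with $\alpha_1^2\ne\alpha_0\alpha_2$. This set contains a two-parameter family of analytic types.
\end{enumerate}
\end{theorem}
\Dem Let $F:B_d\to Y$ be an algebraic invariant. By Lemma \ref{twofamilies}, the morphisms $\varepsilon\mapsto F(\ell_{\varepsilon,\gamma})$ and $\varepsilon\mapsto F(\ell_{\varepsilon,\widetilde\gamma})$ agree for $\varepsilon\ne0$. Since affine schemes are separated,
\begin{equation}\label{principle}
F(\ell_{0,\gamma})=F(\ell_{0,\widetilde\gamma})\quad\mbox{whenever both points lie in one affine open set of } Y .
\end{equation}
We also note that, on forms that vanish outside one degree, an equivalence (\ref{action}) just multiplies each $\ell(\psi)$ by $p(0)^{\kappa(\psi)}$.

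We begin with ii), so $a=b=2$. The branches in the statement correspond to the forms that vanish outside degree $2$, with values $\alpha_0,\alpha_1,\alpha_2$ on $x^2,xy,y^2$. Each analytic class among them meets the irreducible surface $S=\{\alpha_1^2-\alpha_0\alpha_2=1\}$ in a finite nonempty set. It suffices to show that $F$ is constant on $S$.

Put $v=u-r$. Comparing the terms in $v^{-2}dv$ in $\varphi^*\Omega=\Omega$ gives $\varphi=r-v+2\theta v^2/r+\cdots$. Then (\ref{tilde}) gives
$$\widetilde\gamma_1=-\gamma_1,\qquad \widetilde\gamma_2=\gamma_2+\frac{2(N-2n)}{(m-n)\,r}\,\gamma_1 .$$
The form $\ell_{0,\gamma}$ has coordinates $(\gamma_2,\ r\gamma_2+\gamma_1,\ r^2\gamma_2+2r\gamma_1)$. For $\gamma_1=1$ and $s=r\gamma_2+1$ it is the point
$$\alpha(s,r)=\Big(\frac{s-1}{r},\ s,\ (s+1)r\Big)\in S,$$
and these points are dense in $S$. The form $\ell_{0,\widetilde\gamma}$ is the point $\alpha(\vartheta(s,r))$, where
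$$\vartheta(s,r)=\Big(s+\chi,\ r\,\frac{s+\chi-1}{s+\chi+1}\Big),\qquad \chi=\frac{2(N-n-m)}{m-n}>2 .$$

Choose an affine open set $Y_0\subset Y$ that meets $F(S)$. By (\ref{principle}), a regular function on $Y_0$ pulls back to a rational function of $(s,r)$ that is invariant under $\vartheta$. Expand it as a Laurent series $\sum_eg_e(s)r^e$ with $g_e\in\C(s)$. If $g_e\ne0$, then
$$\frac{g_e(s)}{g_e(s+\chi)}=\Big(\frac{s+\chi-1}{s+\chi+1}\Big)^e .$$
The orders of the left side at the points of any coset of $\chi\mathbb{Z}$ add up to zero. The points $1-\chi$ and $-1-\chi$ lie in different cosets, because $\chi>2$. So $e=0$, and $g_0$ is constant since it is rational and periodic. Thus $F$ is constant on a dense open subset of $S$. Its fibers over $\C$-points are closed, so it is constant on $S$. This proves ii), and also i) for $d=4$.

For the other cases of i) we have $b\ge3$, and we take $r=1$. For $0\le j\le a+b-2$ put
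$$P_j(\gamma)=\ell_{0,\gamma}(x^{a+b-2-j}y^j)=\sum_{l<a}\gamma_{a-l}\binom{j}{l}.$$
These are linear forms in $(\gamma_1,\dots,\gamma_a)$. Any $a$ of them are independent, since they are values of a general polynomial of degree less than $a$. By (\ref{tilde}), the map $\gamma\mapsto\widetilde\gamma$ induces a triangular linear automorphism $\Sigma$ of $\C^a$ with eigenvalues $\zeta^{-1},\dots,\zeta^{-a}$. In particular $\Sigma$ is not a homothety. Put $P'_j=P_j\circ\Sigma$.

Suppose that $F$ separates the analytic classes. Choose an affine open set of $Y$ that contains some $F(\ell_{0,\gamma})$. For general $\gamma$ it contains both $F(\ell_{0,\gamma})$ and $F(\ell_{0,\widetilde\gamma})$, so these two forms define equivalent branches by (\ref{principle}). As $\kappa(x^{a+b-2-j}y^j)$ is an affine function of $j$, we get the polynomial identities
$$(P'_j)^2\,P_{j-1}P_{j+1}=P_j^2\,P'_{j-1}P'_{j+1},\qquad 1\le j\le a+b-3 .$$
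The forms $P'_j$ are pairwise non-proportional, so $P'_j$ is proportional to $P_j$ for $1\le j\le a+b-3$. Since $a+b-3\ge a\ge2$, the first identity shows that this holds for $j=0$ too. Thus $P_0,\dots,P_a$ are eigenvectors of the transpose of $\Sigma$, and any $a$ of them form a basis. This forces $\Sigma$ to be a homothety, a contradiction.
\cqd

\section{Technical Lemmas}

The first lemma is the usual reduction of a semi-quasihomogeneous function to normal form, in a range where no quadratic corrections appear.

\begin{lemma}\label{reduction}
Let $\lambda>N/2$ be an integer and $h\in\cO_{nm+\lambda}$. Let $h_t$ be the sum of the terms of $h$ that divide $\sigma$. Then $f_0+h$ and $f_t$ differ by a change of coordinates.
\end{lemma}
\Dem Consider $f_t+G$ with $G\in J_0\cap\cO_{nm+e}$ and $e\ge\lambda$. We can write $G=X\,\partial_xf_0+Y\,\partial_yf_0$ with $X\in\cO_{n+e}$ and $Y\in\cO_{m+e}$. The substitution $(x-X,y-Y)$ turns $f_t+G$ into $f_t+G'$ with $G'\in\cO_{nm+e+\lambda}$. Since $e+\lambda>N$, we again have $G'\in J_0$. We start with $G=h-h_t$, iterate, and conclude by finite determinacy.
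\cqd

The Hilbert function of an ideal $I\subset\cO$ of colength $d$ is $T_s=\dim(I+\mm^s)/(I+\mm^{s+1})$. The order $k$ of $I$ is the largest integer with $I\subset\mm^k$. For $s\ge k$ the drops $e_s=T_{s-1}-T_s$ are nonnegative, and their sum is $k$. We use two classical results.
\begin{itemize}
\item If $I$ is a complete intersection, then $e_s\le1$ for all $s\ge k$ (Macaulay \cite{Macaulay}).
\item The ideals with Hilbert function $T$ form an irreducible locally closed subvariety $Z_T$ of the Hilbert scheme, of dimension $d-\sum_{s\ge k}e_s(e_s+1)/2$ (Brian\c con \cite{Briancon}, Iarrobino \cite{Iarrobino}).
\end{itemize}

For a partition $a=(a_1\ge\dots\ge a_k)$ of $d$ with $a_k\ge k$, let $T(a)$ be the Hilbert function of order $k$ that drops by one in each of the degrees $a_i+k-i$. By the first result, the Hilbert function of a complete intersection is $T(a)$ for a unique $a$.

\begin{lemma}\label{strata}
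The set $U_a$ is open and dense in $Z_{T(a)}$, and it has dimension $d-k$. An ideal in $Z_{T(a)}$ contains $\mm^s$ if and only if $s\ge a_1+k-1$.
\end{lemma}
\Dem Let $P$ be as in (\ref{Ua}) and put $z_i=y-xu_i(x)$. Restriction to the branches embeds $A=\cO/\langle P\rangle$ in $\overline A=\C\{x\}^k$. The product $\prod_{j\ne i}z_j$ has order $k-1$ on the $i$th branch and vanishes on the others. Hence
\begin{equation}\label{interpolation}
\mm^sA=x^s\overline A\qquad\mbox{for } s\ge k-1 .
\end{equation}
In particular, any $k$ series of orders $a_1,\dots,a_k$ are the restrictions of some $Q\in\cO$, and $I=\langle P,Q\rangle$ then has order $k$.

Let $s\ge k-1$ and $c_i=\max(s-a_i,0)$, so that $c_1\le\dots\le c_k$. Multiplication by $Q$ identifies the image of $A$ in $\bigoplus_i\C\{x\}/\langle x^{c_i}\rangle$ with $(QA+x^s\overline A)/x^s\overline A$. The elements $z_{i+1}\cdots z_k$, for $1\le i\le k$, form a $\C\{x\}$-basis of $A$. The $i$th of them has order $k-i$ on the branches $1,\dots,i$ and vanishes on the others. By descending induction on $i$, a combination of them has image zero if and only if its $i$th coefficient has order at least $c_i-(k-i)$ for all $i$. Therefore
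$$\dim\,(QA+\mm^sA)/\mm^sA=\sum_{i=1}^k\max(s-a_i-k+i,\,0).$$
As $\dim\mm^sA/\mm^{s+1}A=k$, we obtain $T_s=\sharp\{i;\ s<a_i+k-i\}$. Thus $\emptyset\ne U_a\subset Z_{T(a)}$.

Consider the complete intersections in $Z_{T(a)}$ that contain an element $P$ of order $k$ whose lowest homogeneous part is square-free and prime to $x$. They form an open set containing $U_a$. Such an element $P$ is a minimal generator and, up to a unit, it has the form (\ref{Ua}). So each of these ideals lies in some $U_{a'}$, and $a'=a$ because $T(a')=T(a)$. This proves that $U_a$ is open. Its density and dimension follow from the second result quoted above. Finally, $\mm^s\subset I$ if and only if $T_s=0$.
\cqd

Deformations that lower the order of an ideal by one go back to \cite{Briancon} and \cite{Granger}. We need to prescribe the Hilbert function of the deformed ideal, so that it still contains a given power of $\mm$.

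\begin{lemma}\label{degeneration}
Let $a_1\ge\dots\ge a_k\ge k\ge2$ have sum $d$. Let $b_1,\dots,b_{k-1}$ have sum $d$ and satisfy $b_j>a_j$, and let $b$ be the partition they form. Then $U_a$ is contained in the Zariski closure of $U_b$.
\end{lemma}
\Dem Fix $P=z_1\cdots z_k$ with $z_i=y-xu_i(x)$. By (\ref{interpolation}) and local duality, the ideals $\langle P,Q\rangle$ in (\ref{Ua}) are the annihilators of the forms
\begin{equation}\label{residue}
G\ \longmapsto\ \sum_{i=1}^k\Res_{x=0}\frac{G(x,xu_i)\,dx}{Q_i(x)\,P_y(x,xu_i)},
\end{equation}
where $Q_i\in\C\{x\}$ is any series of order $a_i$. The ideal depends algebraically on the $d$-jets of $Q_1,\dots,Q_k$, taken up to a common constant factor. These jets range over an irreducible variety. So it suffices to show that, for a Zariski dense set of jets, (\ref{residue}) is a limit of forms whose annihilators lie in $U_b$.

\medskip
\noindent{\bf Step 1) A deformation of $P$.} Choose a closed disc $|x|\le r$ on which the $u_i$ are holomorphic and have disjoint images. For $j<k$ put $c_j=b_j-a_j\ge1$, so that $\sum_j c_j=a_k$. Let $\gamma_1,\dots,\gamma_{k-1}$ be small nonzero constants. For small $\varepsilon>0$ put
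$$\delta_j=\gamma_j\,\varepsilon^{(a_j-a_k)/c_j},\qquad P_\varepsilon=P-\varepsilon\prod_{j<k}(z_j-\delta_jx).$$
The polynomial $P_\varepsilon$ is monic of degree $k$ in $y$. Over $x=0$, the curve $P_\varepsilon=0$ has the smooth point $(0,\varepsilon)$, where $\partial_yP_\varepsilon\ne0$, and an ordinary $(k-1)$-fold point at the origin with slopes $u_j(0)+\delta_j$. In terms of $v_i=z_i/x$, its equation is
\begin{equation}\label{curve}
x\,v_1\cdots v_k=\varepsilon\prod_{j<k}(v_j-\delta_j).
\end{equation}

No $v_i$ vanishes on the normalization of this curve. Otherwise (\ref{curve}) would give $v_j=\delta_j$ for some $j$, that is, $u_i(x)-u_j(x)=\delta_j$. This is impossible because $\delta_j$ is small and nonzero. Consequently $v_j-\delta_j$ vanishes only at the origin of the $j$th branch, and there it has order one. All the $v_i$ have a simple pole at $(0,\varepsilon)$.

\medskip
\noindent{\bf Step 2) A form with annihilator in $U_b$.} Put $\xi_j=\varepsilon\delta_j/v_j$ for $j<k$, and $\xi_k=\varepsilon/v_k$. Given polynomials $g_1,\dots,g_k$ without constant term, let
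$$Q_\varepsilon=\varepsilon^{a_k}\exp\Big(\sum_{i=1}^kg_i(\xi_i)\Big)\prod_{j<k}\Big(1-\frac{\delta_j}{v_j}\Big)^{b_j}\Big(\frac{v_j}{v_k}\Big)^{c_j}.$$
This function of $(x,y)$ is a holomorphic unit near each point of the curve with $x\ne0$. Its restriction to the curve is a unit at $(0,\varepsilon)$, and has order $b_j$ on the $j$th branch at the origin. Define
$$\ell_\varepsilon(G)=\frac1{2\pi i}\int_{|x|=r}\ \sum_{P_\varepsilon(x,y)=0}\frac{G}{Q_\varepsilon\,\partial_yP_\varepsilon}\;dx$$
for polynomials $G$. The integrand is holomorphic for $0<|x|\le r$, since locally it is an integral of $G\,dy/(2\pi i\,Q_\varepsilon P_\varepsilon)$ around the roots of $P_\varepsilon$. So $\ell_\varepsilon(G)$ is the sum of the residues on the $k-1$ branches at the origin. It has the form (\ref{residue}) for the partition $b$, and hence $\Ann\ell_\varepsilon\in U_b$.

\medskip
\noindent{\bf Step 3) The limit.} As $\varepsilon\to0$, the $k$ sheets of the curve over $|x|=r$ converge uniformly to the branches of $P$. On the $i$th sheet we have $v_l\to u_i-u_l$ and $\xi_l\to0$ for $l\ne i$. Equation (\ref{curve}) gives
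$$\varepsilon-\xi_j=x\,v_k\prod_{l\ne j,k}\frac{v_l}{v_l-\delta_l}\quad(j<k),\qquad \xi_k=x\prod_{l<k}\frac{v_l}{v_l-\delta_l}.$$
Each $\delta_l$ tends to $0$ or equals $\gamma_l$. Thus on the $i$th sheet $\xi_i\to x\,\theta_i(x,\gamma)$, where $\theta_i$ is holomorphic and nowhere zero for $|x|\le r$ and $\gamma$ in a neighborhood of $0$.

On the $j$th sheet, for $j<k$, we substitute
$$1-\frac{\delta_j}{v_j}=\frac{\varepsilon-\xi_j}{\varepsilon},\qquad v_j^{c_j}=\gamma_j^{c_j}\,\varepsilon^{b_j-a_k}\,\xi_j^{-c_j}.$$
On the $k$th sheet we substitute $v_k=\varepsilon/\xi_k$. In both cases the powers of $\varepsilon$ in $Q_\varepsilon$ cancel. Hence $Q_\varepsilon$ converges on the $i$th sheet to
$$Q_i(x)=C_i\,x^{a_i}\,\Theta_i(x,\gamma)\,\exp g_i(x\theta_i).$$
Here $C_j=\gamma_j^{c_j}$ for $j<k$ and $C_k=1$. The function $\Theta_i$ is holomorphic and nowhere zero on the same domain as $\theta_i$, and it does not depend on the polynomials $g_l$. So $\ell_\varepsilon$ converges to the form (\ref{residue}) with these $Q_i$.

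The map $\gamma\mapsto\big(\gamma_j^{c_j}\Theta_j(0,\gamma)/\Theta_k(0,\gamma)\big)_{j<k}$ has an isolated zero at the origin of $\C^{k-1}$, so it is open there. Therefore the ratios of the leading coefficients of $Q_1,\dots,Q_{k-1}$ to that of $Q_k$ take all sufficiently small nonzero values. Once $\gamma$ is chosen, the polynomials $g_i$ adjust the remaining coefficients of the jets freely. The jets so obtained are Zariski dense, as required.
\cqd

\end{document}
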